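# Aperiodic XY chains in a transverse field: exact relevance criteria and critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy density of states of XY quantum chains in a transverse field, with couplings and fields following an arbitrary primitive substitution on any finite alphabet. At every point of the Ising critical surface, and for any modulation strength, we prove that the chain reduces to an Ising chain with explicit effective couplings attached to pairs of letters. This gives a classification into four scaling classes and an exact formula for the dynamical exponent $z$. The field changes the known relevance criteria. Precious mean modulations, which are marginal at zero field, become irrelevant, whereas the Thue–Morse modulation becomes marginal. We also extend the zero-field classification from two letters to all primitive substitutions, and treat couplings of longer range.

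## 1 Introduction

The Harris–Luck criterion [1, 2] relates the effect of a modulation on a phase transition to the fluctuations of the couplings. For Ising quantum chains it predicts that bounded fluctuations are irrelevant, logarithmic ones marginal, and power-law ones relevant. Exact decimation schemes confirmed this for substitution chains [3, 4].

Hermisson [5] carried the method over to XY chains in zero field. He classified all two-letter substitutions and certain $n$-letter ones, and computed their exponents. His construction does not cover general $n$-letter rules, and he left the inclusion of a transverse field as an open problem. The difficulty is that the field couples the two Ising chains into which the XY chain otherwise decomposes.

Later work includes strong-disorder renormalization of aperiodic chains [6], studies of quasiperiodic Ising and cluster chains [7, 8], and a proof of irrelevance for weak quasiperiodic modulation of the planar Ising model [9]. The XY chain in a field, equivalently the Kitaev chain, has been analysed for weak random disorder [10]. Its phase boundary is known to be given by a Lyapunov exponent [11] and has been studied for quasicrystals [12]. We are not aware of an exact determination of its critical exponents for substitution modulations.

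In this article we solve the problem on the whole Ising critical surface, and at zero field for all primitive substitutions. Several tools come from earlier work:

- Uniform growth of transfer matrices over substitutions is used as by Lenz [13], through the theorems of [14, 15].
- Our renormalization step is a form of the avalanche principle [16]. It is related to Treviño's result that sufficiently regular functions on a substitution subshift have finitely many cohomological obstructions [17].
- The representation of ergodic sums by paths is familiar from [18, 19].

Section 2 introduces the model and states the results. Section 3 derives the renormalization group and the scaling laws, and section 4 their thermodynamic consequences. Examples follow in section 5, and zero field and longer range in section 6. The genericity statements are proved in the appendix.

## 2 The model

Let $\varrho$ be a primitive substitution on a finite alphabet $\mathcal A$. Its matrix $M$ has Perron eigenvalue $\lambda>1$, and $\lambda_2$ is an eigenvalue of next largest modulus. After taking a power, $\varrho$ has a fixed point $x=x_0x_1\dots$. Words occurring in $x$ are *legal*. The pieces of the decomposition $x=\varrho^n(x_0)\varrho^n(x_1)\cdots$ are the *tiles of level $n$*.

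Legal words have uniform frequencies, and $x$ is linearly repetitive: each legal word of length $l$ occurs in each legal word of length $Cl$ [20]. Averages along $x$ are written $[\,\cdot\,]$. Positive constants $c,C$ may depend on the model, and $f\asymp g$ means $cg\le f\le Cg$.

We consider
$$
H_N=-\sum_{j=0}^{N-2}\big(\varepsilon^x_j\sigma^x_j\sigma^x_{j+1}+\varepsilon^y_j\sigma^y_j\sigma^y_{j+1}\big)-\sum_{j=0}^{N-1}h_j\sigma^z_j ,
$$
where the real numbers $\varepsilon^x_j\ne0$, $\varepsilon^y_j\ne0$ and $h_j$ are functions of the letter $x_j$. The fermion energies [21] are twice the singular values of the $N\times N$ matrix
$$
(D\psi)_j=\varepsilon^x_j\psi_{j+1}-h_j\psi_j+\varepsilon^y_{j-1}\psi_{j-1}.
$$

Let $\mathcal N(\Lambda)$ be the limiting distribution function of these singular values. The chain is *gapped* if $\mathcal N$ vanishes near $0$, and *critical* otherwise. We write $\mathcal N\simeq\mathcal N'$ if $\mathcal N'(c\Lambda)\le\mathcal N(\Lambda)\le\mathcal N'(C\Lambda)$ for small $\Lambda$.

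The zero-energy transfer matrices are
$$
A(a)=\frac1{\varepsilon^x_a}\begin{pmatrix}h_a&-1\\ \beta_a&0\end{pmatrix},\qquad \beta_a=\varepsilon^x_a\varepsilon^y_a,\qquad A(w_1\dots w_l)=A(w_l)\cdots A(w_1).
$$
Their Lyapunov exponents $\gamma_1\ge\gamma_2$ satisfy
$$
\gamma_1+\gamma_2=-\delta,\qquad \delta=[\ln|\varepsilon^x|]-[\ln|\varepsilon^y|].
$$
Exchanging $\varepsilon^x$ and $\varepsilon^y$ transposes $D$, so we may assume $\delta\ge0$. The *Ising surface* is the set where $\delta>0$ and $\gamma_1=0$.

**Reduced couplings.** Let $\mathcal B$ be the set of legal two-letter words. The *pair substitution* is
$$
\zeta(ab)=(w_1w_2)(w_2w_3)\cdots(w_lw_{l+1}),\qquad w=\varrho(ab),\quad l=|\varrho(a)| .
$$
It is primitive, has Perron eigenvalue $\lambda$, and fixes the sequence $y_j=x_jx_{j+1}$ [20]. Let $R$ be the transpose of its matrix. Let $R^\#$ be zero on the generalized kernel of $R$ and equal to $R^{-1}$ on the other generalized eigenspaces. Define
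$$
\mu^{(n)}(ab)=\ln\frac{\|A(\varrho^n(ab))\|}{\|A(\varrho^n(b))\|},\qquad \mu=\lim_{n\to\infty}(R^\#)^n\mu^{(n)} .\tag{1}
$$

**Fluctuation indices.** A *reduced chain* consists of any primitive substitution $\zeta$ on an alphabet $\mathcal B$, a fixed point $y$, and a vector $\mu\in\mathbb R^{\mathcal B}$ of mean zero along $y$. Again $R$ is the transposed substitution matrix, with Perron eigenvalue $\lambda$. We pass to a power such that each $\zeta(b)$ contains every letter and has length at least three.

An *edge* $e$ from $b$ is a position in the word $\zeta(b)$. Let $e^+$ be the letter at that position, and $\pi_n(e)$ the sum of $R^n\mu$ over the preceding letters. With $R\ell=\lambda\ell$ and $\ell>0$, the numbers $p(e)=\ell(e^+)/(\lambda\ell(b))$ are probabilities on the edges from $b$. Put $m_0=0$ and
$$
m_{n+1}(b)=\sum_{e\text{ from }b}p(e)\big(\pi_n(e)+m_n(e^+)\big),\qquad
\xi_n(e)=\pi_n(e)+m_n(e^+)-m_{n+1}(b).\tag{2}
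$$

The pair $(R^n\mu,m_n)$ evolves under a fixed block triangular matrix. Its diagonal blocks are $R$ and a positive stochastic matrix $P$ similar to $R/\lambda$. The vector $\xi_n$ is a fixed linear function of this pair. By the Jordan form, either $\xi_n$ eventually vanishes, and we put $\theta=0$, or
$$
\xi_n=n^k\theta^n\big(\eta_n+o(1)\big)\tag{3}
$$
with $\theta>0$, an integer $k\ge0$, and a nonzero vector-valued trigonometric polynomial $\eta_n$.

**Theorem 1.** *If $\gamma_1\neq0$, the chain is gapped. On the Ising surface the limit (1) exists and has mean zero. Moreover, $\mathcal N\simeq\mathcal N'$, where $\mathcal N'$ belongs to the Ising chain with $\varepsilon^x=1$, $\varepsilon^y=0$ and $h_j=\exp\mu(x_jx_{j+1})$. As $\Lambda\to0$, exactly one of the following holds.*

1. *Irrelevant, $\theta<1$: $\ \mathcal N(\Lambda)\asymp\Lambda$.*

2. *Marginal, $\theta=1$ and $k=0$: $\ \mathcal N(\Lambda)=\Lambda^{1/z+o(1)}$ with $1<z<\infty$, where*
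$$
z=\frac{\Gamma_++\Gamma_-}{2\ln\lambda},\qquad \Gamma_\pm=\lim_{n\to\infty}\frac1n\ln\|K^\pm_{n-1}\cdots K^\pm_0\|,\qquad K_n^\pm(b,b')=\sum_{\substack{e\text{ from }b\\ e^+=b'}}e^{\pm2\eta_n(e)} .\tag{4}
$$
*If $\eta_n$ has period $q$, then $e^{q\Gamma_\pm}$ is the Perron eigenvalue of $K^\pm_{q-1}\cdots K^\pm_0$, and $\mathcal N(\Lambda)\asymp\Lambda^{1/z}$.*

3. *Marginally relevant, $\theta=1$ and $k\ge1$: $\ -\ln\mathcal N(\Lambda)\asymp|\ln\Lambda|^{1/(k+1)}$.*

4. *Relevant, $\theta>1$: with $\omega=\ln\theta/\ln\lambda$,*
$$
\mathcal N(\Lambda)\asymp\left(\frac{(\ln|\ln\Lambda|)^k}{|\ln\Lambda|}\right)^{1/\omega}.
$$

*In case 4, $\theta$ is the modulus of a non-Perron eigenvalue of $M$. If $|\lambda_2|<1$, only case 1 and the periodic form of case 2 can occur.*

To describe a phase diagram, suppose that all $\beta_a>0$ and start from couplings with $\delta=0$. Vary the uniform field and the anisotropy by
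$$
h_a\to h_a-E,\qquad \varepsilon^x_a\to e^{\Delta}\varepsilon^x_a,\qquad \varepsilon^y_a\to e^{-\Delta}\varepsilon^y_a .\tag{5}
$$
Then $\gamma_1=L(E)-\Delta$. Here $L$ is the Lyapunov exponent of the Jacobi operator $J$ with diagonal $h_j$ and off-diagonal $\sqrt{\beta_j}$; compare [11].

The whole-line spectrum $\Sigma$ of $J$ equals $\{L=0\}$, and it has Lebesgue measure zero if $(h_j,\beta_j)$ is not periodic [22]. Theorem 1 therefore covers the entire $(E,\Delta)$ plane except the points with $\Delta=0$ and $E\in\Sigma$. The critical points it describes are $\Delta=\pm L(E)$ with $E\notin\Sigma$.

**Theorem 2.** *In the family (5), subtract their averages from the three vectors $\ln|\varepsilon^x_a|$, $h_a$ and $h_a^2+2\beta_a$. Let $\theta_*$ be the largest exponential growth rate of the resulting vectors under $M^t$. If $\theta_*>1$, the critical chain is in case 4 with $\theta_*\le\theta\le|\lambda_2|$, for all $E$ outside a discrete subset of $\mathbb R\setminus\Sigma$.*

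If $|\lambda_2|>1$, generic couplings have $\theta_*=|\lambda_2|$. In that case $\omega$ is Luck's wandering exponent.

**Theorem 3.** *Let $h\equiv0$, with arbitrary $\delta$ and arbitrary primitive $\varrho$. Then $\mathcal N\simeq\mathcal N_0+\mathcal N_1$. Each term either vanishes near $0$ or obeys one of the laws 1–4, for the explicit reduced chain of section 6.*

## 3 The renormalization group

For a bounded sequence of matrices $A_j$, consider the quadratic form
$$
Q_A(v)=\sum_{j=0}^{N-1}|r_j|^2,\qquad r_j=v_{j+1}-A_jv_j .
$$
Let $n_A(\Lambda)$ be the largest dimension of a subspace on which $Q_A(v)\le\Lambda^2|v|^2$. Let $\mathcal N_A$ be its density as $N\to\infty$. All estimates below are made at finite $N$, with errors $o(N)$ in the dimension, so they apply to upper and lower limits alike. The counts add under direct sums.

**Lemma 1.**

(a) *For $A_j=A(x_j)$ we have $\mathcal N\simeq\mathcal N_A$.*

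(b) *If $A_j'=B_{j+1}^{-1}A_jB_j$ with $B_j^{\pm1}$ bounded, then $\mathcal N_{A'}\simeq\mathcal N_A$.*

(c) *If the products $A_{j-1}\cdots A_i$, or their inverses, decay uniformly exponentially in $j-i$, then $\mathcal N_A$ vanishes near $0$.*

*Proof.* (a) Given $\psi$, put $\psi_{-1}=\psi_N=0$ and $v_j=(\psi_j,\varepsilon^y_{j-1}\psi_{j-1})$. Then $r_j=((D\psi)_j/\varepsilon^x_j,0)$ and $|v|\ge|\psi|$. The min–max principle gives one inequality.

Conversely, let $v_j=(\psi_j,\chi_j)$ with $v_0=v_N=0$, which costs four dimensions. With $r_{-1}=0$,
$$
(D\psi)_j=\varepsilon^x_jr^{(1)}_j-r^{(2)}_{j-1},\qquad \chi_{j+1}=\varepsilon^y_j\psi_j+r_j^{(2)} .
$$
If $|r|\le\Lambda|v|$ and $\Lambda\le\frac12$, the second identity gives $|v|\le C|\psi|$. The first then gives $|D\psi|\le C\Lambda|\psi|$.

(b) The substitution $v_j=B_jv_j'$ changes the form and the norm by bounded factors.

(c) Impose $v_0=0$, respectively $v_N=0$, and solve for $v$ in terms of $r$. The kernel decays exponentially, so $|v|\le C|r|$. ∎

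From now on $A_{[i,j)}=A(x_i\dots x_{j-1})$, and $s_1\ge s_2\ge\dots$ denote singular values.

**Lemma 2.** *For any invertible $d\times d$ matrices $A(a)$, the limits $\gamma_m=\lim|w|^{-1}\ln s_m(A(w))$ exist as $|w|\to\infty$ through legal words. If $\gamma_m>\gamma_{m+1}$, there is an invariant splitting $\mathbb R^d=U_j\oplus S_j$ with $\dim U_j=m$ and angles bounded below. It is dominated: for some $\tau<1$ and all unit vectors $u\in U_i$, $u'\in S_i$,*
$$
|A_{[i,j)}u'|\le C\tau^{j-i}|A_{[i,j)}u| .
$$

*Proof.* For a subadditive function $F$ on the words of a linearly repetitive sequence, $F(w)/|w|$ converges as $|w|\to\infty$ [14]. Apply this to $F(w)=\ln\|\wedge^mA(w)\|$.

If $\gamma_m>\gamma_{m+1}$, it follows that $s_{m+1}/s_m\le C\tau^{|w|}$ for all legal $w$. For a continuous cocycle over a homeomorphism of a compact space, this bound is equivalent to a continuous dominated splitting of index $m$ [15]. We apply this to the two-sided subshift of $\varrho$, which contains an extension of $x$. ∎

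This settles the gapped cases. If $\gamma_1<0$, Lemma 1(c) applies directly. If $\gamma_1\ge0>\gamma_2$, Lemmas 2 and 1(b) diagonalize the problem. The two scalar channels grow uniformly at rates $\gamma_1$ and $\gamma_2$, and a channel with nonzero rate is gapped. On the Ising surface, only the first channel remains.

To describe that channel, choose $\varphi_j\in U_j$ at distance one from $S_j$, with signs such that
$$
A_j\varphi_j=e^{V_{j+1}-V_j}\varphi_{j+1},\qquad V_0=0 .
$$
Let $\mathcal N_V$ belong to the scalars $e^{V_{j+1}-V_j}$. We have shown that $\mathcal N\simeq\mathcal N_V$ on the Ising surface. By Lemma 1(b), bounded changes of $V$ do not matter.

The increments of $V$ in general depend on infinitely many letters. The next lemma removes this dependence.

**Lemma 3.** *If $\gamma_1>\gamma_2$, the limit (1) exists, and*
$$
\mu^{(n)}=R^n\mu+O(e^{-c\lambda^n}),\qquad V_j=\sum_{i<j}\mu(x_ix_{i+1})+O(1).\tag{6}
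$$

*Proof.* Let $\varphi_i^*$ be the covector that vanishes on $S_i$ and equals one on $\varphi_i$. It has norm one. Domination gives
$$
A_{[i,l)}=e^{V_l-V_i}\big(\varphi_l\varphi_i^*+O(\tau^{l-i})\big).\tag{7}
$$
Hence $\ln\|A_{[i,l)}\|=V_l-V_i+\ln|\varphi_l|+O(\tau^{l-i})$. For $i\le j\le l$ the endpoint term cancels in the difference:
$$
\ln\|A_{[i,l)}\|-\ln\|A_{[j,l)}\|=V_j-V_i+O(\tau^{l-j}).
$$

Take $[i,j)$ and $[j,l)$ to be adjacent level-$n$ tiles of types $a$ and $b$. The increment of $V$ across the first is then $\mu^{(n)}(ab)+O(e^{-c\lambda^n})$. Splitting a tile of level $n+1$ into tiles of level $n$ yields the renormalization equation
$$
\mu^{(n+1)}=R\mu^{(n)}+\epsilon_n,\qquad |\epsilon_n|\le Ce^{-c\lambda^n}.\tag{8}
$$

The errors decay faster than any exponential in $n$. With the projection $\Pi=R^\#R$, the limit (1) therefore exists and equals
$$
\mu=\Pi\mu^{(0)}+\sum_{m\ge0}(R^\#)^{m+1}\epsilon_m .
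$$
For $n\ge|\mathcal B|$ we obtain
$$
R^n\mu-\Pi\mu^{(n)}=\sum_{m\ge n}(R^\#)^{m+1-n}\epsilon_m,\qquad
(1-\Pi)\mu^{(n)}=\sum_{i=1}^{|\mathcal B|}R^{i-1}(1-\Pi)\epsilon_{n-i}.
$$
This proves the first statement, with a smaller $c$.

The sum of $\mu$ over the tile considered above is exactly $(R^n\mu)(ab)$. It differs from the increment of $V$ by $O(e^{-c\lambda^n})$. An interval $[0,j)$ is a disjoint union of at most $\max_a|\varrho(a)|$ tiles of each level, so the total error is bounded. ∎

The mean of $\mu$ is $\lim V_j/j=\gamma_1$. This proves the reduction asserted in Theorem 1.

### 3.1 Critical scaling behaviour

For Ising chains, the power laws and the activated law were derived by renormalization in [2–4]. We prove the precise form needed here, including Jordan blocks and irrational phases.

**Proposition 4.** *Let $(\zeta,y,\mu)$ be a reduced chain. Divide the sites into consecutive nonempty blocks of bounded length. Suppose that $V_j=\sum_{i<l}\mu(y_i)+O(1)$ on block number $l$. Then $\mathcal N_V$ obeys the laws 1–4, and case 1 holds if and only if $V$ is bounded.*

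In Theorem 1 the blocks are single sites. In general, a tile is the union of the blocks belonging to some $\zeta^n(y_l)$.

*Proof.* Writing $v_j=e^{V_j}g_j$ gives
$$
Q=\sum_je^{2V_j}(g_j-g_{j-1})^2,\qquad |v|^2=\sum_je^{2V_j}g_j^2 .
$$
For an interval $I$, put $Z^\pm(I)=\sum_{j\in I}e^{\pm2V_j}$.

*Step 1: an upper bound.* Require $g$ to vanish at the first site of each level-$n$ tile. This imposes at most $CN\lambda^{-n}+1$ conditions. On a tile $I$, the Cauchy–Schwarz inequality gives $g_j^2\le Z^-(I)Q_I$, where $Q_I$ is the part of $Q$ inside $I$. Hence
$$
\mathcal N_V(\Lambda)\le C\lambda^{-n}\quad\text{if}\quad \Lambda^{2}\sup_IZ^+(I)Z^-(I)<1 .\tag{9}
$$

*Step 2: paths.* Positions in $\zeta^n(b)$ correspond to paths $(e_{n-1},\dots,e_0)$, where $e_{n-1}$ starts from $b$ and $e_{m-1}$ starts from $e_m^+$. By (2), the sum of $\mu$ before a position is
$$
\sum_{m<n}\pi_m(e_m)=m_n(b)+\sum_{m<n}\xi_m(e_m).\tag{10}
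$$
The probabilities $p$ give each path the weight $\ell(e_0^+)/(\lambda^n\ell(b))\asymp\lambda^{-n}$. Each $\xi_m$ has $p$-mean zero on the edges from each letter.

We write $\|\cdot\|$ for the maximum norm over edges. Suppose that $\eta_n$ has $q'$ distinct frequencies. By invertibility of the Vandermonde matrix, any $q'$ consecutive values of $n$ include one with $\|\eta_n\|\ge c$.

*Step 3: bounded $\xi$.* Let $Z_n^\pm(b)$ be the sum of $\exp(\pm2\sum_m\xi_m(e_m))$ over the paths of length $n$ from $b$. Put $Z_n^\pm=\sum_bZ^\pm_n(b)$. Since $\zeta(b)$ contains every letter, $Z^\pm_n(b)\asymp Z^\pm_{n-1}\asymp Z_n^\pm$. By (10), every level-$n$ tile satisfies
$$
Z^+(I)Z^-(I)\asymp Z_n^+Z_n^-=:\Lambda_n^{-2}.\tag{11}
$$

In each tile of level $n+1$ choose three consecutive subtiles $I_1,I_2,I_3$. Let $g$ rise from $0$ to $1$ on $I_1$, with increments $g_j-g_{j-1}=e^{-2V_j}/Z^-(I_1)$. Let it equal $1$ on $I_2$ and fall to $0$ in the same way on $I_3$. Then
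$$
\frac{Q}{|v|^2}\le\frac{Z^-(I_1)^{-1}+Z^-(I_3)^{-1}}{Z^+(I_2)}\le C\Lambda_n^2 .
$$
The last inequality holds because the offsets $\xi_n$ of the three subtiles in (10) are bounded. These test functions are orthogonal for both quadratic forms. Together with (9), they give
$$
\mathcal N_V(c\Lambda_n)\le C\lambda^{-n},\qquad \mathcal N_V(C\Lambda_n)\ge c\lambda^{-n}.\tag{12}
$$
If $\theta<1$, then $\sum_m\|\xi_m\|<\infty$. Thus $V$ is bounded and $\Lambda_n\asymp\lambda^{-n}$, which is case 1.

*Step 4: the marginal exponent.* If $\theta=1$ and $k=0$, then $\xi_n-\eta_n$ decays exponentially. Hence $Z_n^\pm\asymp\|K^\pm_{n-1}\cdots K^\pm_0\|$.

Write $\eta_n=\eta(n\alpha)$, with $\eta$ continuous on the closure of $\mathbb Z\alpha$ in a torus. Let $F_n(\vartheta)$ be the logarithm of the norm of the product of $n$ matrices started at phase $\vartheta$. All entries of the factors lie in a fixed interval $[c,C]$, so
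$$
F_{n+m}(\vartheta)=F_n(\vartheta)+F_m(\vartheta+n\alpha)+O(1).
$$
Cut the product into pieces of length $m$ and average over the $m$ offsets. This gives
$$
F_n(0)=\frac1m\sum_{i<n}F_m(i\alpha)+O(m+n/m).
$$
By equidistribution, all limit points of $F_n(0)/n$ lie within $O(1/m)$ of $m^{-1}\int F_m$. Thus $\Gamma_\pm$ exist, and (12) gives (4). For periodic $\eta$, Perron–Frobenius theory gives the sharper estimate $Z_n^\pm\asymp e^{n\Gamma_\pm}$.

To prove $z>1$, put $G_m(b)=\sum_{e\text{ from }b}p(e)e^{\pm2\xi_m(e)}$. Since $\xi_m$ is bounded and centred,
$$
\ln G_m(b)\ge c\max_{e\text{ from }b}\xi_m(e)^2 .
$$
Choose a path with the transition probabilities $p(e)e^{\pm2\xi_m(e)}/G_m(b)$, and let $b_m$ be the starting letter of $e_m$. These probabilities are bounded below. So for $m\le n-2$, the letter $b_m$ takes each value with probability at least $c$. Jensen's inequality gives
$$
\lambda^{-n}Z_n^\pm(b)\asymp\mathbb E\prod_{m<n}G_m(b_m)\ge\exp\Big(c\sum_{m\le n-2}\|\xi_m\|^2\Big).
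$$
The sum grows linearly, by step 2. Hence $\Gamma_\pm>\ln\lambda$.

*Step 5: oscillations.* Let $O_n$ be the largest oscillation of the partial sums of $\mu$ within a word $\zeta^n(b)$. We claim that
$$
c\sum_{m\le n-2}\|\xi_m\|\le O_n\le2\sum_{m<n}\|\xi_m\| .\tag{13}
$$
The upper bound follows from (10).

For the lower bound, use the transition probabilities $p(e)\big(1+\xi_m(e)/(2\|\xi_m\|)\big)$, or $p(e)$ if $\xi_m=0$. They are at least $p(e)/2$. Under them, $\xi_m(e_m)$ has nonnegative expectation, and this expectation is at least $c\|\xi_m\|$ for $m\le n-2$. Under $p$, the sum $\sum_m\xi_m(e_m)$ has expectation zero. The two expectations of the sum differ by at most $O_n$, which proves (13).

Consequently $O_n\asymp n^{k+1}$ if $\theta=1$, and $O_n\asymp n^k\theta^n$ if $\theta>1$. In particular, $V$ is unbounded outside case 1.

*Step 6: unbounded $\xi$.* Some legal word $w$ of length at most $C\lambda^n$ has $\mu$-sum $\pm O_n$. By linear repetitivity, $y=w_0\,w\,w_1\,w\,w_2\cdots$ with $|w_i|\le C\lambda^n$. Since $\mu$ has mean zero, the sums over the $w_i$ average to $\mp O_n$. They take finitely many values, so one of them has that sign and modulus at least $O_n$.

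Thus both a rise and a fall of size at least $O_n$ occur within length $C\lambda^n$. By linear repetitivity again, every interval of length $C'\lambda^n$ contains such a rise followed by such a fall. It therefore contains sites $i<j<l$ with
$$
V_j\ge\max(V_i,V_l)+O_n-C .
$$
The indicator function of $[i,l)$ has $Q=e^{2V_i}+e^{2V_l}$ and $|v|^2\ge e^{2V_j}$. Use one such test function in every second interval. With (9), we obtain
$$
\mathcal N_V(c\lambda^{-n}e^{-O_n})\le C\lambda^{-n},\qquad \mathcal N_V(Ce^{-O_n})\ge c\lambda^{-n}.
$$
In cases 3 and 4 we have $O_n/n\to\infty$, so both arguments have logarithm of order $-O_n$. Solving $O_n\asymp|\ln\Lambda|$ for $n$ and using monotonicity gives the stated laws. ∎

### 3.2 The renormalization group eigenvalues

It remains to prove the last two assertions of Theorem 1. The decomposition used here is known from the cohomology of substitutions [23].

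The functions on $\mathcal B$ that depend only on the first letter form an invariant subspace, on which $R$ acts as $M^t$. For any $f$,
$$
(Rf)(ab)=(\text{a function of }a)+f(a'b'),
$$
where $a'$ is the last letter of $\varrho(a)$ and $b'$ the first letter of $\varrho(b)$. On the quotient, $R$ is therefore induced by a map of a finite set into itself. Its powers there are eventually periodic, so its nonzero eigenvalues there are semisimple roots of unity.

Since $\mu$ has mean zero, it has no Perron component. As $P$ has spectral radius one, any $\theta>1$ is the modulus of a non-Perron eigenvalue of $M$.

If $|\lambda_2|<1$, the sequence $R^n\mu$ is asymptotically periodic. The matrix $P$ is a strict contraction modulo constant vectors, so $m_n$ is asymptotically periodic modulo constants. Constants drop out of $\xi_n$, which is thus asymptotically periodic as well. This completes the proof of Theorem 1.

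## 4 Thermodynamical properties

At temperature $T$, the entropy per spin is
$$
S(T)=\int F(\Lambda/T)\,d\mathcal N(\Lambda),\qquad F(u)=\ln(2\cosh u)-u\tanh u .
$$
The function $F$ is positive, decreasing and $O(e^{-u})$. Hence
$$
F(1)\,\mathcal N(T)\le S(T)\le \mathcal N(T\ln^2T)\ln2+Ce^{-\ln^2T}.
$$
So $S(T)=T^{1/z+o(1)}$ in case 2. In cases 3 and 4, $S(T)$ obeys the law stated for $\mathcal N(T)$.

When $\mathcal N(\Lambda)\asymp\Lambda^{1/z}$, including $z=1$, the entropy and the specific heat satisfy
$$
S(T)\asymp T^{1/z},\qquad C_v(T)=\int\frac{(\Lambda/T)^2}{\cosh^2(\Lambda/T)}\,d\mathcal N(\Lambda)\asymp T^{1/z}.
$$
The upper bounds follow by summing over dyadic intervals. For the lower bounds, restrict the integrals to $(T,KT]$. For a large fixed $K$, this interval has mass at least $cT^{1/z}$.

## 5 Examples

All statements in this section concern the Ising surface.

**Precious mean chains.** Let $M=\begin{pmatrix}m&1\\1&0\end{pmatrix}$, where $m=1$ is the Fibonacci chain. The word $bb$ is not legal. Every function on $\{aa,ab,ba\}$ is a function of the first letter plus a function of the second. Up to a bounded term, $V$ is therefore the partial sum of a one-letter function of mean zero.

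Since $|\lambda_2|<1$, the sums of this function over level-$n$ tiles decay exponentially. Hence $V$ is bounded, and $\mathcal N(\Lambda)\asymp\Lambda$ on the entire Ising surface. At the zero-field critical points, the same modulations are marginal [5].

**The Thue–Morse chain.** Let $a\to ab$, $b\to ba$. Here $\lambda_2=0$, and the modulation is irrelevant both for the Ising chain and at zero field [4, 5].

The matrix $R$ has eigenvalues $2,0,1,-1$. The eigenvector for $1$ is a difference of one function at the second and first letter, so it has bounded partial sums. The eigenvector for $-1$ is
$$
q(aa)=q(bb)=2,\qquad q(ab)=q(ba)=-1 .
$$
This pair fluctuation is known from the site version of the Ising chain [24] and from combinatorics on words [25]. We show that the field generates it from one-letter couplings.

Let $\kappa$ be the coefficient of $q$ in $\mu$. The sequence $q_j=q(x_jx_{j+1})$ satisfies $q_{2j}=-1$ and $q_{2j}+q_{2j+1}=-q_j$. If $j_i$ are the binary digits of $j$, it follows that
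$$
V_j=-\kappa\sum_i(-1)^ij_i+O(1).
$$
For $I=[0,2^n)$ we get $Z^+(I)Z^-(I)\asymp(2\cosh\kappa)^{2n}$. By (11) and (12),
$$
\mathcal N(\Lambda)\asymp\Lambda^{1/z},\qquad z=\frac{\ln(2\cosh\kappa)}{\ln2}.\tag{14}
$$

To find $\kappa$, put $X_n=A(\varrho^n(a))$ and $Y_n=A(\varrho^n(b))$. For $n\ge1$ these have a common trace $t_n$ and determinant $d_n$, with $|d_n|=e^{-\delta2^n}$. The identity $X_n^2=t_nX_n-d_n$ shows that $|t_n|$ differs from $\|X_n^2\|/\|X_n\|=\exp\mu^{(n)}(aa)$ by at most $s_2(X_n)$. By (6),
$$
\ln|t_n|=2(-1)^n\kappa+O(e^{-c2^n}),\qquad \kappa=\lim_{n\to\infty}\frac{(-1)^n}6\ln\frac{|t_n|^2}{|t_{n+1}|}.\tag{15}
$$

**Proposition 5.** *The Thue–Morse chain has $z>1$ whenever*
$$
h_a^2h_b^2-(h_a+h_b)(h_a\beta_b+h_b\beta_a)>0,\qquad (\beta_a-\beta_b)^2+(h_a-h_b)(h_a\beta_b-h_b\beta_a)\neq0 .\tag{16}
$$

*Proof.* Put $f_n=t_{n+1}-2d_n$ and $g_n=t_n^2-t_{n+1}-2d_n$. Apply the Cayley–Hamilton identity to $t_{n+2}=\operatorname{tr}X_n^2Y_n^2$. This gives the Thue–Morse trace map [26] in the form
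$$
f_{n+1}=t_n^2f_n,\qquad g_{n+1}=-f_ng_n .
$$
Direct multiplication shows that the two expressions in (16) are $(\varepsilon^x_a\varepsilon^x_b)^2f_1$ and $(\varepsilon^x_a\varepsilon^x_b)^2g_1$. In particular, all $f_n\ge0$.

Suppose that $\kappa=0$. Then (15) gives $f_n=1+O(e^{-c2^n})$, so $t_n\to1$ and $g_n\to0$. No $f_n$ vanishes, since all later ones would then vanish too. Hence $|g_n|=|g_1|\prod_{m<n}f_m$ has a nonzero limit, a contradiction. ∎

For a uniform field, (16) reads $h\ne0$, $h^2>2(\beta_a+\beta_b)$ and $\beta_a\ne\beta_b$. The first inequality in (16) holds near every homogeneous critical point $h=\varepsilon^x+\varepsilon^y$ with $\varepsilon^x>\varepsilon^y>0$. Thus an arbitrarily weak Thue–Morse modulation of $\varepsilon^x\varepsilon^y$ alone, or of $h$ alone, changes the universality class, although its fluctuations are bounded.

The appendix shows more for the family (5), provided $(h_a,\beta_a)\ne(h_b,\beta_b)$. The exponent $z$ is real analytic on $\mathbb R\setminus\Sigma$, is constant on no interval, and exceeds one outside a discrete subset.

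**The period-doubling chain.** For $a\to ab$, $b\to aa$, the eigenvalues of $R$ are $2,-1,0$. Thus $\mu$ equals $-\kappa$ on pairs beginning with $a$, and $2\kappa$ on $ba$. This is again the sequence $\kappa q_j$, so (14) holds, now with
$$
|\kappa|=\lim_{n\to\infty}\big|\ln|\operatorname{tr}A(\varrho^n(a))|\big| .
$$
At $h=0$ the level-one matrices are diagonal, and $A(aa)=-\varepsilon^y_a/\varepsilon^x_a$ is scalar. Then $2|\kappa|=\big|\ln|\varepsilon^x_a/\varepsilon^y_a|\big|$, and we recover the exponent of [5].

**A relevant chain.** The rule $a\to aaab$, $b\to bbba$ has simple eigenvalues $4$ and $2$. For any modulation of $(h,\beta)$, Theorem 2 gives $\mathcal N(\Lambda)\asymp|\ln\Lambda|^{-2}$ outside a discrete subset of $\mathbb R\setminus\Sigma$.

## 6 Extensions to zero field and longer range

**Proof of Theorem 3.** At $h=0$, each $A(a)$ exchanges the two coordinate axes. Lemma 1 therefore gives $\mathcal N\simeq\mathcal N_0+\mathcal N_1$. In channel $\iota\in\{0,1\}$,
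$$
V_{j+1}-V_j=f(x_j,j+\iota),\qquad f(a,i)=\begin{cases}-\ln|\varepsilon^x_a|,& i\text{ even},\\ \ \ \ln|\varepsilon^y_a|,& i\text{ odd}.\end{cases}
$$

The construction in [5] looks for strings of even length. We instead record the parity at which each tile starts. Take a power of $\varrho$ with $M^2\equiv M \pmod 2$. For $\varrho(a)=w_1\dots w_l$, define on $\mathcal A\times\mathbb Z_2$
$$
\zeta(a,i)=(w_1,i_1)\cdots(w_l,i_l),\qquad i_m=i+\sum_{m'<m}|\varrho(w_{m'})|,\qquad \mu(a,i)=\sum_{m=1}^lf(w_m,i+m-1).
$$
Label each level-one tile by its type and by the parity of $\iota$ plus its first site. Since $|\varrho^2(a)|\equiv|\varrho(a)|\pmod 2$, the sequence of labels is the fixed point of $\zeta$ beginning with $(x_0,\iota)$.

The restriction of $\zeta$ to the labels that occur is primitive. Indeed, any path from $(x_0,\iota)$ extends to one whose projection to $\mathcal A$ is closed, and running through that projection twice restores the parity. The graph is thus strongly connected, and it has a loop at $(x_0,\iota)$. The Perron eigenvalue is $\lambda$, because $|\zeta^n(a,i)|=|\varrho^n(a)|$.

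If $\mu$ has nonzero mean, uniform frequencies and Lemma 1(c) give a gap. Otherwise Proposition 4 applies, with the level-one tiles as blocks. ∎

**Longer range.** Add finite-range terms $\sigma^x\sigma^z\cdots\sigma^z\sigma^x$ and $\sigma^y\sigma^z\cdots\sigma^z\sigma^y$, so that $D$ becomes a band matrix. Assume that its two outermost diagonals have no zero entries. After passing to a substitution on blocks of letters, row $j$ depends only on $x_j$. Let $A(a)$ be the $d\times d$ companion matrices of the equation $D\psi=0$.

*If exactly one Lyapunov exponent $\gamma_m$ vanishes, the reduction and the laws 1–4 remain valid, with the norm in (1) replaced by the singular value $s_m$.*

To prove this, let $v_j$ consist of $d$ consecutive values of $\psi$. Then $r_j$ has one nonzero component, proportional to $(D\psi)_j$. Conversely, any $v$ vanishing near the ends differs by $O(|r|)$ from the vector built in this way from its first components. So Lemma 1(a) persists.

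Lemma 2, at the indices $m-1$ and $m$, gives an expanding part, a central line and a contracting part. By Lemma 1, only the central line contributes. Its potential is $V^{(m)}-V^{(m-1)}+O(1)$, where $V^{(i)}$ belongs to the dominant line of $\wedge^iA$. The proof of Lemma 3 does not use the dimension, so it applies to both exterior powers. Since $s_m=\|\wedge^mA\|/\|\wedge^{m-1}A\|$, Proposition 4 gives the claim.

## 7 Discussion

A transverse field makes the renormalization of the couplings nonlinear. On the Ising surface, however, the nonlinear terms in (8) decay doubly exponentially, and their cumulative effect is absorbed in the vector $\mu$. This holds at any modulation strength.

The Harris–Luck criterion, applied to the bare couplings, survives in part. Power-law fluctuations are generically relevant with Luck's exponent, and the field cannot create them when $|\lambda_2|\le1$. Bounded fluctuations do not imply irrelevance, because the field also couples to pairs of letters.

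One family of critical points is not covered: the anisotropy transition $\gamma_1=\gamma_2=0$ in a nonzero field. It includes the isotropic chain in a uniform field, where the question is the local scaling of a substitution Jacobi operator at an arbitrary point of its spectrum. We have also not determined the constants in cases 3 and 4, or any spin correlation exponents.

## Appendix: Dependence on the uniform field

We prove Theorem 2 and the remaining statements about the Thue–Morse chain. Put $\Delta=0$ in (5), and let $E$ range over the connected set $\Omega=\mathbb C\setminus\Sigma$. There $L(E)>0$, by the Combes–Thomas estimate.

**Harmonicity.** Lemma 2 applies to complex matrices viewed as real ones. The two invariant planes are complex lines, by uniqueness of the dominated splitting. Dominated splittings persist and vary continuously under perturbation [27, Appendix B]. Hence (7) holds, up to phases, with locally uniform constants.

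This has two consequences for $G_w(E)=\ln\|A(w)\|$ near any $E_0\in\Omega$. First, $G_{ww'}=G_w+G_{w'}+O(1)$ for legal $ww'$. Second, for long $w=x_i\dots x_{l-1}$, the polynomial $\varphi_l^*(E_0)A(w)\varphi_i(E_0)$ has modulus comparable to $\|A(w)\|$. So $G_w$ is within $O(1)$ of a harmonic function. Dividing by $|w|$ shows that $L$ is harmonic.

Put $\nu^{(n)}_a=G_{\varrho^n(a)}-|\varrho^n(a)|L$. Then $\nu^{(n+1)}=M^t\nu^{(n)}+O(1)$. Let $\Pi_>$ be the spectral projection of $M^t$ for the eigenvalues of modulus greater than one. The limit
$$
u(E)=\lim_{n\to\infty}(M^t)^{-n}\Pi_>\nu^{(n)}(E)
$$
exists locally uniformly. Bounded errors disappear in this limit, so $u$ is harmonic. It satisfies $u(\bar E)=u(E)$, and $\nu^{(n)}-(M^t)^nu$ grows at most polynomially.

For real $E$, consider the critical point $\Delta=L(E)$. By (6) and (7), $(R^n\mu)(ab)=\nu^{(n)}_a+O(1)$. Let $Y$ be the sum of the generalized eigenspaces of $M^t$ with eigenvalues of modulus less than $\theta_*$. If $u(E)\notin Y$, then $O_n\ge c\theta_*^n$ for large $n$, and (13) gives $\theta\ge\theta_*$.

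**Large fields.** Let $J_w$ be the Jacobi matrix of the word $w$, and put $P_w=\det(J_w-E)$. The upper left entry of $A(w)$ is $P_w/\prod\varepsilon^x$. For large real $E$, the off-diagonal entries are smaller by a factor $O(E^{-1})$, and the lower right entry by $O(E^{-2})$, uniformly in $w$.

Let $\beta(w)$ be the value of $\beta$ at the last letter of $w$. Expanding the determinant across one bond gives
$$
\frac{P_{ww'}}{P_wP_{w'}}=1-\beta(w)\,(J_w-E)^{-1}_{|w|,|w|}\,(J_{w'}-E)^{-1}_{1,1}=1-\frac{\beta(w)}{E^2}+O(E^{-3}).
$$
Hence
$$
\tilde G_w=\ln\Big|P_w\Big/\prod\varepsilon^x\Big|-\frac{\beta(w)}{E^2}
$$
is additive up to $O(E^{-3})$. It differs from $G_w$ by $O(1)$, so it defines the same $L$ and $u$. It follows that $L=[\tilde G]+O(E^{-3})$, where the average is over single letters.

Write $f^\circ=f-[f]$. Expanding $\tilde G_a$ in $1/E$ gives
$$
u(E)=-\Pi_>\left((\ln|\varepsilon^x|)^\circ+\frac{h^\circ}E+\frac{(h^2+2\beta)^\circ}{2E^2}\right)+O(E^{-3}).\tag{A.1}
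$$

**Proof of Theorem 2.** Suppose that a harmonic function on $\Omega$ is even under conjugation and has real zeros accumulating in $\Omega$. By real analyticity it vanishes on an interval. Its normal derivative vanishes there by symmetry, so it vanishes identically.

Apply this to the components of $u$ modulo $Y$. If the real $E$ with $u(E)\in Y$ accumulated in $\Omega$, all three coefficients in (A.1) would lie in $Y$. This contradicts the definition of $\theta_*$. The upper bound $\theta\le|\lambda_2|$ is part of Theorem 1. ∎

**The Thue–Morse exponent.** The estimates of Lemma 3 are locally uniform on $\Omega$. They give $\ln|t_n|=2^nL+2(-1)^n\kappa+o(1)$. The limit in (15), which does not depend on $\Delta$, therefore defines a harmonic function $\kappa(E)$ that is even under conjugation.

If $(h_a,\beta_a)\ne(h_b,\beta_b)$, the conditions (16) hold for all large real $E$, so $\kappa(E)\ne0$ there. On the other hand, $\ln|t_n|=\tilde G_w+O(E^{-2})$ for both $w=\varrho^n(a)$ and $w=\varrho^n(b)$. Approximate additivity then gives $\kappa(E)=O(E^{-2})$.

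Thus $\kappa$ is not constant. By the argument just given, each of its level sets in $\mathbb R\setminus\Sigma$ is discrete. The statements about $z$ now follow from (14).
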